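# Cacti and framed little discs, one lobe at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth proved that, for a topological group $G$, the cacti algebra $\Omega G$ and the framed little discs algebra $\Omega^2BG$ are weakly equivalent over an operad that is weakly equivalent to both cacti and framed little discs. We give a short proof. An explicit retraction shows that the universal cactus is a fibration, and an explicit deformation compares its total space with the space of cacti having one more lobe. An induction on the number of lobes then reduces the comparison of operads to Artin's description of the braid group. The homotopy type of the spaces of cacti, an input to the original proof, becomes a corollary.

## 1. Introduction

Let $\mathcal D$ be the framed little discs operad [Ge], and let $\mathcal C$ be Salvatore's version [S1] of Voronov's cacti operad [V]. Operads are symmetric and include arity $0$. As in [H], topological groups have nondegenerate base points.

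**Theorem** (Hepworth [H]). *There is an operad $\mathcal E$ with weak equivalences of operads*
$$\mathcal D\xleftarrow{\ \mathrm{pr}_{\mathcal D}\ }\mathcal E\xrightarrow{\ \mathrm{pr}_{\mathcal C}\ }\mathcal C$$
*such that, for every topological group $G$, there is an $\mathcal E$-algebra $\varepsilon G$ with weak equivalences of $\mathcal E$-algebras*
$$\Omega^2BG\xleftarrow{\ p_1\ }\varepsilon G\xrightarrow{\ p_2\ }\Omega G .$$
*Moreover $h\circ p_2\simeq p_1$, where $h\colon\Omega G\to\Omega^2BG$ is the standard weak equivalence.*

### Previous work

The equivalence of cacti and framed little discs was stated by Voronov [V]. Kaufmann [K] proved it using the recognition principles of Fiedorowicz and Salvatore–Wahl [SW], and Bargheer [Ba] gave another proof. Salvatore [S1], building on McClure–Smith [MS], proved it for $\mathcal C$ and constructed the action on $\Omega G$. The homotopy type of the spaces of cacti can also be obtained from flow lines in the plane [S2]. Menichi [M] compared the two algebras in homology.

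The only proof of the full theorem that I know is Hepworth's forty-page paper. It constructs $\mathcal E$ through a theory of realization systems and fibrewise mapping spaces. It proves that $\mathcal E(n)$ is a quasifibration over an open part of $\mathcal D(n)\times\mathcal C(n)$, and computes the monodromy along loops of discs and loops of cacti. This computation uses Kaufmann's theorem that $\mathcal C(n)$ is a classifying space for the pure ribbon braid group, together with generators taken from its proof.

### What is new

The proof below has three new features.

1. **The operad is defined by composition of maps.** We describe cacti by a condition on pairs of coordinates. The same condition on maps of the disc defines $\mathcal E$, with no realization systems or fibrewise mapping spaces.
2. **One formula gives the fibrations.** Lemma 3 and its corollary replace the quasifibration argument of [H, §§9–12], and they give Serre fibrations.
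3. **One projection suffices.** Once $\mathrm{pr}_{\mathcal C}$ is a weak equivalence in all arities, an induction shows that $\mathrm{pr}_{\mathcal D}$ is one too. We use neither Kaufmann's theorem, nor a recognition principle, nor a cell structure on cacti, and we never compute with a loop of cacti.

The intermediate objects are Hepworth's: $\varepsilon G$ is his space, and our $\mathcal E$ turns out to be his operad. The patching of translates in §3 and the use of Artin's theorem in §5 also follow his ideas, and are proved here in full. Induction by forgetting a point is due to Fadell and Neuwirth [FN], and Kaufmann [K] uses its analogue for lobes.

### Results quoted

We use the textbook properties of Serre fibrations: the exact sequence, lifting relative to CW pairs, and the fact that being a Serre fibration is local on the base [tD, §6.3]. We also use two classical facts about the pure braid group $P_n$, on which [H] relies as well.

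**Fadell–Neuwirth** [FN]. *The space $\mathrm{Conf}_n$ of $n$ distinct ordered points in the open disc is a $K(P_n,1)$.*

**Artin** ([A]; [Bi, Corollary 1.8.3 and Theorem 1.9]). *Let $y_1,\dots,y_n$ be the standard free basis of the fundamental group of the $n$-punctured disc, with $y_1\cdots y_n$ the boundary loop. The action of $P_n$ on this group is faithful. An endomorphism comes from $P_n$ if and only if it sends each $y_j$ to a conjugate of itself and fixes $y_1\cdots y_n$.*

## 2. The three operads

Let $D\subset\mathbb C$ be the closed unit disc, with interior $\mathring D$, boundary $S$ and base point $1$. The symbols $D^n$ and $S^n$ denote Cartesian powers.

### Discs

A point of $\mathcal D(n)$ is a tuple $a=(a_1,\dots,a_n)$ of embeddings $D\to D$ of the form $a_j(q)=\lambda_jq+z_j$, with disjoint images. The composite $a\circ_kb$ replaces $a_k$ by $a_kb_1,\dots,a_kb_m$. Put
$$|a|=D\setminus\textstyle\bigcup_j a_j(\mathring D).$$

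### Cacti

Call a map $S\to S$ *monotone* if it has degree one and a nondecreasing lift to $\mathbb R$. Such a map is onto, and the preimage of a point is a closed arc, possibly a single point.

A *cactus* $c\in\mathcal C(n)$ is a map $c=(c_1,\dots,c_n)\colon S\to S^n$ with monotone coordinates, such that for each pair $i\ne j$ there are points $x_{ij},x_{ji}\in S$ with
$$c_i(u)=x_{ij}\quad\text{or}\quad c_j(u)=x_{ji}\qquad\text{for every }u\in S. \tag{1}$$
Think of $x_{ij}$ as the point of lobe $i$ nearest to lobe $j$. We use the uniform topology. The composite $c\circ_kd$ replaces $c_k$ by $d_1c_k,\dots,d_mc_k$.

This is the operad of [S1, §4]. In place of (1), Salvatore requires a subdivision of $S$ into finitely many labelled arcs, such that only $c_i$ moves on an arc labelled $i$ and the labels contain no pattern $i,j,i,j$ with $i\neq j$. Given such a subdivision, $S$ is the union of an arc on which $c_i$ is constant and an arc on which $c_j$ is constant, which is (1). Conversely, given (1), cut $S$ at the ends of all the arcs $c_i^{-1}(x_{ij})$. At most one coordinate moves on each piece, and pieces where none moves can be absorbed into their neighbours. The pieces where $c_j$ moves lie inside the arc $c_i^{-1}(x_{ij})$ and those where $c_i$ moves lie outside it, so they do not alternate.

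Define the *filled cactus* and its underlying graph by
$$\hat c=\{w\in D^n:\ w_i=x_{ij}\text{ or }w_j=x_{ji}\text{ for all }i\ne j\},\qquad |c|=\hat c\cap S^n .$$
The $j$-th *lobe* is the map $\iota_j\colon D\to D^n$ whose $j$-th coordinate is the identity and whose $i$-th coordinate is the constant $x_{ij}$ for $i\ne j$. For $n=0$, the spaces $\mathcal C(0)$, $\hat c$ and $|c|$ are points.

**Lemma 1.** *Let $c\in\mathcal C(n)$ with $n\geq1$.*

(a) *The points $x_{ij}$ are unique and depend continuously on $c$.*

(b) *If $i,j,k$ are distinct and $x_{ji}\ne x_{jk}$, then $x_{ij}=x_{ik}$ and $x_{kj}=x_{ki}$.*

(c) *For each $w\in\hat c$, the indices can be ordered so that $w_i=x_{ij}$ whenever $j$ precedes $i$.*

(d) *We have $\hat c=\bigcup_j\iota_j(D)$ and $|c|=\bigcup_j\iota_j(S)=c(S)$.*

*Proof.* (a) Suppose that $(x,y)$ and $(x',y')$ both serve as $(x_{ij},x_{ji})$. Choose $u$ with $c_j(u)\notin\{y,y'\}$. Then $x=c_i(u)=x'$. Since (1) is a closed condition, $c\mapsto(x_{ij},x_{ji})$ has closed graph. Its target is compact, so it is continuous.

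(b) If $s=c_k(u)$ differs from all the $x_{ki}$, then (1) gives $c(u)=\iota_k(s)$. Taking closures, we get $\iota_k(S)\subset c(S)\subset\hat c$. The condition defining $\hat c$ for the pair $i,j$, applied to $\iota_k(1)$, says that $x_{ik}=x_{ij}$ or $x_{jk}=x_{ji}$. This proves the first equality, and exchanging $i$ and $k$ proves the second. It also follows that $\iota_k(D)\subset\hat c$.

(c) Write $i\prec j$ if $i\ne j$ and $w_i\ne x_{ij}$. If $i\prec j\prec k$, then $x_{ji}=w_j\ne x_{jk}$. So $k\ne i$, and (b) gives $x_{ik}=x_{ij}\ne w_i$. Thus $\prec$ is a strict partial order, and any total order extending it will do.

(d) If $j$ comes first in the order of (c), then $w\in\iota_j(D)$. The remaining inclusions were shown in the proof of (b). ∎

### The intermediate operad

Let $\mathcal E(n)\subset\mathcal D(n)\times\mathrm{Map}(D,D^n)$ be the subspace of pairs $(a,F)$ such that

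- **(E1)** $c=F|_S$ is a cactus and $F(D)\subset\hat c$;
- **(E2)** $F_ja_j=\mathrm{id}$ and $F_j^{-1}(\mathring D)=a_j(\mathring D)$ for each $j$.

Put $(a,F)\circ_k(b,H)=(a\circ_kb,\ F\circ_kH)$, where $F\circ_kH$ replaces $F_k$ by $H_1F_k,\dots,H_mF_k$.

Condition (E1) for the composite is checked one pair of coordinates at a time. For a pair $F_i,\ H_jF_k$, at every point either $F_i=x_{ik}$ or $H_jF_k=H_j(x_{ki})$. The other pairs inherit the condition from $F$ or $H$. For (E2), we have $H_jF_ka_kb_j=\mathrm{id}$ and
$$(H_jF_k)^{-1}(\mathring D)=F_k^{-1}(b_j(\mathring D))=a_kb_j(\mathring D).$$
The symmetric groups permute coordinates, and the unit is $(\mathrm{id},\mathrm{id})$. Continuity and the operad axioms hold because we are only composing maps. So $\mathcal E$ is an operad, and
$$\mathrm{pr}_{\mathcal D}(a,F)=a,\qquad \mathrm{pr}_{\mathcal C}(a,F)=F|_S$$
are morphisms of operads.

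On $a_j(\mathring D)$ we have $F_j\ne x_{ji}$, hence $F_i=x_{ij}$. Therefore
$$Fa_j=\iota_j,\qquad F(D)=\hat c,\qquad F(|a|)\subset|c|. \tag{2}$$
So a point of $\mathcal E(n)$ over $(a,c)$ amounts to a map $f=F|_{|a|}$ with prescribed boundary values:
$$f\colon|a|\to|c|,\qquad f|_S=c,\qquad fa_j|_S=\iota_j|_S. \tag{3}$$

## 3. The algebras

Let $EG\to BG$ be the universal bundle, with $G$ acting on the left. Identify $G$ with the fibre over the base point, so that the unit $e$ is the base point of $EG$. The two given algebra structures are as follows [H, §6].

- The space $\Omega^2BG$ consists of maps $(D,S)\to(BG,*)$. An element $a\in\mathcal D(n)$ acts by placing its inputs on the little discs and extending by the base point.
- A cactus $c$ sends $\gamma_1,\dots,\gamma_n\in\Omega G$ to $\alpha\circ c$. Here $\alpha\colon|c|\to G$ is the unique map such that $\alpha(c(1))=e$ and each $\alpha\iota_j|_S$ is a left translate of $\gamma_j$.

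Put
$$\varepsilon G=\{\phi\colon D\to EG:\ \phi(S)\subset G,\ \phi(1)=e\}.$$
Let $p_1$ be projection to $BG$, and let $p_2$ be restriction to $S$.

Given $c\in\mathcal C(n)$ and $\phi_1,\dots,\phi_n\in\varepsilon G$, a *patching* is a map $\alpha\colon(\hat c,|c|)\to(EG,G)$ such that each $\alpha\iota_j$ is a left translate of $\phi_j$. It is *normalized* if $\alpha(c(1))=e$.

**Lemma 2.** *A patching exists and is unique up to left translation. The value $\alpha(w)$ of the normalized patching is jointly continuous in $c$, the $\phi_j$ and $w$.*

*Proof.* The case $n=0$ is trivial. Two patchings differ on the $j$-th lobe by some $g_j\in G$. The action is free, so $g_i=g_j$ when the lobes meet. Since $\hat c$ is connected by Lemma 1(d), all the $g_j$ agree.

For existence, put $o=c(1)$. By Lemma 1(c), we may number the lobes so that $x_{ij}=o_i$ for $i>j$. Put $\psi_i=\phi_i(o_i)^{-1}\phi_i$, and define
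$$\alpha(w)=\psi_1(w_1)\cdots\psi_{j-1}(w_{j-1})\cdot\psi_j(w_j)\qquad\text{for }w\in\iota_j(D). \tag{4}$$
On this lobe the first $j-1$ factors are constant elements of $G$. If $w\in|c|$, then (4) equals $\psi_1(w_1)\cdots\psi_n(w_n)$, because the omitted factors are $\psi_i(o_i)=e$. This product is independent of $j$, and distinct lobes meet only in $|c|$. So (4) defines a normalized patching.

For each numbering and each $j$, the conditions "$x_{ik}=o_i$ for all $i>k$" and "$w\in\iota_j(D)$" are closed. Formula (4) is continuous on each of these finitely many closed sets, and they cover the domain. ∎

Define the action by
$$(a,F)\cdot(\phi_1,\dots,\phi_n)=\alpha\circ F,$$
where $\alpha$ is the normalized patching for $c=F|_S$. By Lemma 2 it is continuous, unital and equivariant.

**Associativity.** Let $(a,F)\in\mathcal E(n)$ and $(b,H)\in\mathcal E(m)$ have cacti $c$ and $d$, and put $c'=c\circ_kd$. Let $T\colon D^n\to D^{n+m-1}$ apply $H$ to the $k$-th coordinate. Let $J\colon D^m\to D^{n+m-1}$ insert the constant coordinates $x_{ik}$ of $c$. Then
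$$F\circ_kH=TF,\qquad T\iota_k=JH.$$
By (2), $T$ and $J$ map $\hat c$ and $\hat d$ into $\hat c'$, and the lobes of $c'$ are $TFa_i=T\iota_i$ for $i\ne k$ and $TFa_kb_j=J\iota_j$.

Let $\alpha$ be the normalized patching for $c'$ and some given inputs. Then $\alpha J$ is a patching for $d$ and its $m$ inputs. Hence $\alpha T\iota_k=\alpha JH$ is a translate of the result $\phi$ of applying $(b,H)$ to those inputs. So $\alpha T$ is the normalized patching for $c$ with $\phi$ as $k$-th input. Associativity is now the identity $\alpha\circ(TF)=(\alpha T)\circ F$.

**The maps $p_1$ and $p_2$ are algebra maps.** By (2), $\alpha F$ sends $|a|$ into $G$, and $\alpha Fa_j$ is a translate of $\phi_j$. This gives the claim for $p_1$. For $p_2$, note that $\alpha F|_S=\alpha c$.

**They are weak equivalences.** The map of based mapping spaces $\mathrm{Map}_*(D,EG)\to\mathrm{Map}_*(D,BG)$ is a Serre fibration between contractible spaces. Its restriction over $\Omega^2BG$ is $p_1$, which is therefore a Serre fibration with weakly contractible fibres.

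Let $K_t$ be a contraction of $EG$ with $K_0\equiv e$ and $K_1=\mathrm{id}$. Then
$$\sigma(\gamma)(tu)=K_t(\gamma(u))\qquad(0\le t\le1,\ u\in S)$$
defines a section $\sigma$ of $p_2$. The standard equivalence $h$ fills a loop in $G$ by a disc in $EG$ and projects to $BG$; that is, $h=p_1\sigma$. For $\phi\in\varepsilon G$ put
$$\phi_t(q)=K_s(\phi(q/s)),\qquad s=\max(t,|q|),$$
with value $e$ when $s=0$. This is continuous at $s=0$ because $K_0$ is constant and $D$ is compact. It is a homotopy $\sigma p_2\simeq\mathrm{id}$. So $p_2$ is a homotopy equivalence, and $hp_2=p_1\sigma p_2\simeq p_1$.

It remains to prove that $\mathrm{pr}_{\mathcal C}$ and $\mathrm{pr}_{\mathcal D}$ are weak equivalences.

## 4. The universal cactus

Put
$$R_{\mathcal C}(n)=\{(c,w)\in\mathcal C(n)\times S^n:\ w\in|c|\}.$$

**Lemma 3.** *The projection $R_{\mathcal C}(n)\to\mathcal C(n)$ is a Serre fibration.*

*Proof.* We first construct a retraction $D^n\to\hat c$ depending continuously on $c$, using a variant of the weighted median. For $w\in D^n$, let $r_i(c,w)$ be the point $v\in D$ that minimizes
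$$\Phi_i(v)=\tfrac12|v-w_i|^2+\sum_{k\ne i}|w_k-x_{ki}|\,|v-x_{ik}| .$$
The minimizer is unique by strict convexity. Since $D$ is compact, it is continuous in $(c,w)$. If $w\in\hat c$, then $\Phi_i(w_i)=0$, so $r(c,w)=w$.

To see that $r(c,w)$ always lies in $\hat c$, put
$$A_{ij}=\{k\ne i:\ x_{ik}\ne x_{ij}\},\qquad \omega_{ij}=|w_i-x_{ij}|+\sum_{k\in A_{ij}}|w_k-x_{ki}| .$$
Take a pair $i\ne j$, named so that $\omega_{ij}\le\omega_{ji}$. For $k\in A_{ji}$, Lemma 1(b) gives $x_{ik}=x_{ij}$ and $x_{ki}=x_{kj}$. So the terms of $\Phi_i(v)$ with $k\in A_{ji}\cup\{j\}$ add up to $\omega_{ji}|v-x_{ij}|$. On moving from $x_{ij}$ to $v$, the quadratic term and the terms with $k\in A_{ij}$ decrease in total by at most $\omega_{ij}|v-x_{ij}|$. The remaining terms do not decrease. Hence
$$\Phi_i(v)-\Phi_i(x_{ij})\ \ge\ (\omega_{ji}-\omega_{ij})\,|v-x_{ij}|\ \ge\ 0 .$$
Thus $r_i(c,w)=x_{ij}$, as required.

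Let $N\subset\mathcal C(n)\times S^n$ be the open set where all $r_i$ are nonzero. Then $(c,w)\mapsto(c,(r_i/|r_i|)_i)$ retracts $N$ onto $R_{\mathcal C}(n)$ over $\mathcal C(n)$. Given $c_0$, compactness provides open sets $U\ni c_0$ and $V\supset|c_0|$ with $U\times V\subset N$. After shrinking $U$, we have $|c|=c(S)\subset V$ for all $c\in U$. Over $U$, our projection is therefore a retract of $U\times V\to U$, and so is a Serre fibration. The lemma follows by locality. ∎

The circle $S$ acts on $\mathcal C(n+1)$ by rotating the last coordinate. Forgetting the last lobe, but remembering where it was attached, gives a map
$$\rho\colon\mathcal C(n+1)/S\to R_{\mathcal C}(n),\qquad (c_1,\dots,c_{n+1})\mapsto\big((c_1,\dots,c_n),\ (x_{i,n+1})_{i\le n}\big).$$

**Lemma 4.** *The map $\rho$ is a homotopy equivalence.*

*Proof.* Write $u_s=\exp(2\pi\sqrt{-1}\,s)$. Rotate the last coordinate so that $c_{n+1}(u_s)=u_{\mu(s)}$, where $\mu\colon[0,1]\to[0,1]$ is a nondecreasing surjection. Put $w_i=x_{i,n+1}$. Condition (1) for the pair $i,n+1$ says that $c_{n+1}$ is constant on the open arc $\{c_i\ne w_i\}$.

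So $\mathcal C(n+1)/S$ is the space of triples $(c,w,\mu)$ with $(c,w)\in R_{\mathcal C}(n)$ and with $\mu$ locally constant on $\{s: c(u_s)\ne w\}$. The map $\rho$ forgets $\mu$. For given $(c,w)$ the admissible $\mu$ form a convex set. This set may be empty, so we first make the cactus pause at $w$.

Choose a homotopy $\kappa_t$ of monotone maps fixing $1$, such that $\kappa_0=\mathrm{id}$ and $\kappa_1(z)=1$ whenever $\operatorname{Re}z\ge0$. Put
$$c^t_i(u)=w_i\,\kappa_t\big(\bar w_i\,c_i(u)\big).$$
Then $c^t$ is a cactus, and $c^t(u)=w$ wherever $c(u)=w$. Hence $(c^t,w)$ and $(c^t,w,\mu)$ define homotopies of our two spaces, starting at the identity. Next put
$$\delta(s)=\prod_{i=1}^n\max\big(0,\operatorname{Re}(\bar w_i\,c_i(u_s))\big),\qquad \mu_{c,w}(s)=\int_0^s\delta\ \Big/\int_0^1\delta .$$
The denominator is positive because $w\in c(S)$. The function $\delta$ vanishes wherever $c^1(u_s)\ne w$. So $\tau(c,w)=(c^1,w,\mu_{c,w})$ defines a continuous map $R_{\mathcal C}(n)\to\mathcal C(n+1)/S$.

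The composite $\rho\tau$ is $(c,w)\mapsto(c^1,w)$, which is homotopic to the identity. By convexity, $\tau\rho$ is homotopic to $(c,w,\mu)\mapsto(c^1,w,\mu)$, which is also homotopic to the identity. ∎

In particular $\mathcal C(n+1)\simeq R_{\mathcal C}(n)\times S$. Since $R_{\mathcal C}(n)$ is the image of $\mathcal C(n)\times S$ under $(c,u)\mapsto(c,c(u))$, induction shows that **every $\mathcal C(n)$ is path connected**.

## 5. The projection to cacti

Let $\mathcal D^\circ(n)\subset\mathcal D(n)$ and $\mathcal E^\circ(n)\subset\mathcal E(n)$ be the subspaces where no little disc meets $S$. The elements
$$\eta_t=\big(q\mapsto tq,\ \ q\mapsto q/\max(t,|q|)\big)\in\mathcal E(1),\qquad \tfrac12\le t\le1,$$
form a path ending at the unit. Composing every input with $\eta_t$ deforms $\mathcal E(n)$ into $\mathcal E^\circ(n)$ while preserving this subspace, and likewise for $\mathcal D(n)$. Both inclusions are therefore homotopy equivalences, and we may work with the subspaces.

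Over $\mathcal D^\circ(n)$, the surfaces $|a|$ with their parametrized boundaries form a locally trivial family. To see this, fix $a$ and choose smooth functions $\chi_j$, with disjoint compact supports in $\mathring D$, equal to $1$ on $a_j(D)$. Extend the affine maps to $\mathbb C$ and put
$$\theta_b(q)=q+\sum_j\chi_j(q)\,\big(b_ja_j^{-1}(q)-q\big). \tag{5}$$
For $b$ near $a$, this map is $C^1$-close to the identity. It is thus a diffeomorphism of $D$ that fixes $S$ and satisfies $\theta_ba_j=b_j$.

**Corollary 5.** *The map $\mathcal E^\circ(n)\to\mathcal D^\circ(n)\times\mathcal C(n)$ is a Serre fibration.*

*Proof.* By locality and (5), we may keep $a$ fixed. Write $I=[0,1]$. By (3), lifting a homotopy $I^k\times I\to\mathcal C(n)$ amounts to lifting the induced map $I^k\times|a|\times I\to\mathcal C(n)$ to $R_{\mathcal C}(n)$, with the lift prescribed on
$$I^k\times\big(|a|\times\{0\}\ \cup\ \partial|a|\times I\big).$$
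This is possible by Lemma 3, since $(|a|,\partial|a|)$ is a CW pair. ∎

**Proposition 6.** *The map $\mathrm{pr}_{\mathcal C}\colon\mathcal E^\circ(n)\to\mathcal C(n)$ is a weak equivalence. At some point of $\mathcal E^\circ(n)$, the map $f\colon|a|\to|c|$ is a homotopy equivalence.*

*Proof.* The case $n=0$ is trivial. The map is a Serre fibration over a path connected base, so it suffices to show that one fibre is weakly contractible.

Let $c$ be the cactus that starts at $(1,\dots,1)$ and runs through the coordinate circles of $S^n$ in order. Then $X=|c|$ is a bouquet of circles. Its fundamental group is free on the classes $\xi_j=[\iota_j|_S]$, and $[c]=\xi_1\cdots\xi_n$. Let $Y$ be the fibre over $c$. By Corollary 5, $Y\to\mathcal D^\circ(n)$ is a Serre fibration. Its fibre $M$ over a point $a$ is the space of maps $f\colon|a|\to X$ satisfying (3).

*The fibre $M$.* Choose a standard system of arcs $l_j$ in $|a|$ from $1$ to $a_j(1)$, disjoint except at $1$. Order them so that the loops $y_j=l_j\cdot a_j|_S\cdot l_j^{-1}$ form a free basis of $\pi_1|a|$ with $y_1\cdots y_n=[S]$. Then $|a|$ is obtained from its boundary by attaching these arcs and one $2$-cell.

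Restriction to the arcs is a fibration $M\to(\Omega X)^n$, whose fibres are the spaces of extensions over the $2$-cell. Since $X$ is aspherical, such a space is weakly contractible if the classes $v_j=[fl_j]\in\pi_1X$ satisfy
$$(v_1\xi_1v_1^{-1})\cdots(v_n\xi_nv_n^{-1})=\xi_1\cdots\xi_n, \tag{6}$$
and is empty otherwise. The components of $\Omega X$ are also weakly contractible. So $M$ is weakly equivalent to the discrete set $W$ of solutions of (6). A map $f$ with all $v_j=1$ sends $y_j$ to $\xi_j$, so it is a homotopy equivalence. This proves the second assertion.

*The monodromy.* Recording centres and framings gives $\mathcal D^\circ(n)\simeq\mathrm{Conf}_n\times S^n$, which is a $K(P_n\times\mathbb Z^n,1)$. By (5), a loop based at $a$ is induced by an isotopy $\theta_t$ of $D$ that fixes $S$ and starts at the identity. It acts on $\pi_0M=W$ by $f\mapsto f\theta_1^{-1}$.

A full turn of the $j$-th little disc replaces $v_j$ by $v_j\xi_j^{\pm1}$ and leaves the other $v_i$ unchanged. So $\mathbb Z^n$ acts freely on $W$. The centralizer of $\xi_j$ is $\langle\xi_j\rangle$. Hence $f\mapsto f_*$ identifies $W/\mathbb Z^n$ with the set of homomorphisms $\pi_1|a|\to\pi_1X$ that send each $y_j$ to a conjugate of $\xi_j$ and send $y_1\cdots y_n$ to $\xi_1\cdots\xi_n$.

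The group $P_n$ acts on this set by precomposition, through its usual action on $\pi_1|a|=\pi_1(D\setminus\{z_1,\dots,z_n\})$. By Artin's theorem this action is simply transitive. Hence $P_n\times\mathbb Z^n$ acts simply transitively on $W$. The exact sequence of $M\to Y\to\mathcal D^\circ(n)$ now shows that $Y$ is weakly contractible. ∎

## 6. The projection to discs

**Proposition 7.** *The map $\mathrm{pr}_{\mathcal D}\colon\mathcal E^\circ(n)\to\mathcal D^\circ(n)$ is a weak equivalence.*

*Proof.* For $n=0$ both spaces are points. Assume the statement for $n$. Put
$$R_{\mathcal D}(n)=\{(a,p):\ a\in\mathcal D^\circ(n),\ p\in|a|\}.$$
By (5), this is a fibre bundle over $\mathcal D^\circ(n)$. Let $R_{\mathcal E}(n)$ be its pullback to $\mathcal E^\circ(n)$, with points $(a,F,p)$.

In arity $n+1$, let $\zeta\in S$ rotate the last input. That is, it replaces $a_{n+1}(q)$ by $a_{n+1}(\zeta q)$, and multiplies $F_{n+1}$ and $c_{n+1}$ by $\bar\zeta$. The three spaces are then trivial principal $S$-bundles, trivialized by $\lambda_{n+1}/|\lambda_{n+1}|$ or by $\overline{c_{n+1}(1)}$. Both projections are equivariant. So each is a weak equivalence if and only if it induces one on the quotients by $S$.

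Consider the diagram
$$
\begin{array}{ccccc}
\mathcal D^\circ(n+1)/S&\longleftarrow&\mathcal E^\circ(n+1)/S&\longrightarrow&\mathcal C(n+1)/S\\
\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle\rho}\\
R_{\mathcal D}(n)&\longleftarrow&R_{\mathcal E}(n)&\longrightarrow&R_{\mathcal C}(n).
\end{array}
$$
The left and middle vertical maps forget the last input and record its centre $p=a_{n+1}(0)$. The bottom maps send $(a,F,p)$ to $(a,p)$ and to $(F|_S,F(p))$. The left square plainly commutes. The right square commutes because $F_i(a_{n+1}(0))=x_{i,n+1}$ by (2).

Five of the seven maps are already known to be weak equivalences.

- **Top right.** This is Proposition 6.
- **Right vertical.** This is Lemma 4.
- **Bottom right.** By Lemma 3, this is a map of Serre fibrations. By Proposition 6, it covers a weak equivalence of path connected spaces and is a homotopy equivalence on one fibre.
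- **Bottom left.** This is the pullback of $\mathcal E^\circ(n)\to\mathcal D^\circ(n)$ along a fibre bundle, so the induction hypothesis applies.
- **Left vertical.** This map forgets only the last radius, which ranges over the interval $(0,\operatorname{dist}(p,\partial|a|))$. So it is a homotopy equivalence onto the subbundle formed by the interiors of the surfaces $|a|$. The inclusion of this subbundle is an equivalence on fibres, hence a weak equivalence.

By two-out-of-three in the right square, the middle vertical map is a weak equivalence. By two-out-of-three in the left square, so is the top left map. This completes the induction. ∎

Sections 2 and 3, together with Propositions 6 and 7, prove the Theorem. In particular we recover Kaufmann's result that $\mathcal C(n)$ is a $K(P_n\times\mathbb Z^n,1)$.

**Remark.** Hepworth's operad consists of the triples $(a,c,f)$ satisfying (3) in which $f$ is a homotopy equivalence. This extra condition is automatic. The map $R_{\mathcal E}(n)\to R_{\mathcal C}(n)$ is a weak equivalence of Serre fibrations over a weak equivalence of bases, so $f$ is a homotopy equivalence at every point of $\mathcal E^\circ(n)$. At any other point, composing all inputs with $\eta_{1/2}$ only precomposes $f$ with a deformation retraction. Thus $\mathcal E$ is Hepworth's operad, and the argument proves Theorems A and B of [H].
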